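\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage,hyperref}

\newcounter{thm}\numberwithin{thm}{section}
\newtheorem{Theorem}[thm]{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem*{Claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\title{Cartesian Cubes with Few Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper characterises the Cartesian powers $A^d$, $d\ge 3$, which determine $O(|A|^2)$ distances. Our main result is that, for an absolute constant $c>0$ and every finite $A\subset\R$,
\[
|\Delta(A^3)|\gg |A|^{2-c}|A-A|^{c}.
\]
In particular, $|\Delta(A^3)|\ll|A|^2$ implies $|A-A|\ll|A|$. This implication is false in the plane, so both its conclusion and its dimension are best possible. Roche-Newton and Zhelezov had obtained $|A'-A'|\ll|A|\log|A|$, for one half $A'$ of $A$, in dimension five. We also prove that the extremal sets are exactly the affine images of dense subsets of boxes of algebraic integers, in number fields of bounded degree and discriminant.
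\end{abstract}

\maketitle

\section{Introduction}

For a finite set $P\subset\R^d$, write $\Delta(P)=\{\|p-q\|:p,q\in P\}$. Erd\H{o}s asked how small this set can be. In the plane, Guth and Katz \cite{GK} proved that $|\Delta(P)|\gg|P|/\log|P|$. For $d=3$, Tidor, Yu and Zakharov \cite{TYZ} obtained $|\Delta(P)|\ge|P|^{2/3-o(1)}$, and a recent preprint of OpenAI \cite{O} proves $|\Delta(P)|\gg_d|P|^{2/d}$ for all $d\ge3$. For a Cartesian power $P=A^d$ with $d\geq 3$, the smallest order of magnitude is therefore $|A|^2$.

Far less is known about the sets which come close to these bounds. Erd\H{o}s \cite{E} suggested that they should resemble lattices. For $P=A\times A$, Hanson \cite{H} showed that $|\Delta(A^2)|\ll|A|^2$ forces $|A-A|\ll|A|^{2-1/8}$. This was improved by Roche-Newton \cite{RN} and then by Pohoata \cite{P}, who reached $|A|^{12/7}\log^{1/7}|A|$. Roche-Newton and Zhelezov \cite{RNZ} obtained much more by raising the dimension. They proved that, for some $A'\subset A$ with $|A'|\ge|A|/2$,
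\begin{equation}\label{RNZ}
|\Delta(A^{2k+3})|\gg\frac{|A|^{3/2}|kA'-kA'|^{1/2}}{(k\log|A|)^{1/2}} .
\end{equation}
Thus $|\Delta(A^5)|\ll|A|^2$ implies $|A'-A'|\ll|A|\log|A|$. Our main result removes the logarithm and the subset from this implication, and lowers the dimension to three.

\begin{Theorem}\label{main}
There is an absolute constant $c>0$ such that every finite $A\subset\R$ satisfies
\[
|\Delta(A^3)|\gg|A|^{2-c}|A-A|^c .
\]
In particular, for every $d\ge3$,
\begin{equation}\label{imp}
|\Delta(A^d)|\ll|A|^2\implies|A-A|\ll|A| .
\end{equation}
\end{Theorem}

The implication \eqref{imp} fails for $d=2$. Take $k=\lfloor(\log n)^{1/4}\rfloor$ and
\[
A=\{0,1,\dots,n\}\cup\{2n,3n,\dots,kn\}.
\]
Landau's theorem on sums of two squares gives $|\Delta(A^2)|\ll(kn)^2/\sqrt{\log n}\ll|A|^2$, whereas $|A-A|\ge kn\gg|A|(\log|A|)^{1/4}$.

Small doubling does not by itself give few distances in three dimensions, and we can say exactly what does. For an algebraic number $\alpha$, let $h(\alpha)$ be the largest modulus of its conjugates. For a number field $F$, let $\mathcal O_F(Y)$ be the set of algebraic integers $\alpha\in F$ with $h(\alpha)\le Y$.

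\begin{Theorem}\label{class}
For every $K\geq 2$ there is a constant $C$ with the following property. If $|A|\ge C$ and $|\Delta(A^3)|\le K|A|^2$, then there are real numbers $a$ and $v\neq0$, and a number field $F\subset\R$ whose degree $r$ and absolute discriminant are at most $C$, such that
\begin{equation}\label{box}
A\subset a+v\cdot\mathcal O_F\big(C|A|^{1/r}\big).
\end{equation}
Conversely, if \eqref{box} holds for some $C\ge1$ and some $F$ of degree $r$, then $|\Delta(A^d)|\le(9dC^2)^r|A|^2$ for every $d$.
\end{Theorem}

So, for Cartesian powers in three or more dimensions, Erd\H{o}s's lattice picture is correct once lattices of algebraic integers are admitted.

We do not compute the exponent $c$ in Theorem \ref{main}. A much shorter argument gives the following explicit bound. Since $|kA-kA|\ge k|A|$ when $|A|\geq 2$, it strengthens \eqref{RNZ} for every $k$.

\begin{Theorem}\label{explicit}
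Let $A\subset\R$ be finite with $|A|\ge2$, let $k\in\mathbb N$, and put $\theta=\frac{4k+1}{8k+1}$. Then
\[
|\Delta(A^{2k+3})|\gg\frac{|A|^2}{(\log|A|)^{1-\theta}}\left(\frac{|kA-kA|}{k|A|}\right)^{\theta}.
\]
\end{Theorem}

Two questions are left open. We do not know whether $c=2$ is admissible in Theorem \ref{main}. We also do not settle the planar question raised in \cite{RNZ}, namely whether $|\Delta(A^2)|\ll|A|^2$ implies $|A-A|\le|A|^{1+o(1)}$.

The difficulty in Theorem \ref{main} lies in the logarithm. The squeezing argument of \cite{RNZ}, which goes back to \cite{RSSS}, combines with Pl\"unnecke's inequality to give \eqref{imp} up to a factor $\log^4|A|$. Together with \cite{O}, it even gives \eqref{imp} for $d\ge4$; see the remark after the proof of Theorem \ref{explicit}. For $d=3$ this route cannot be lossless, because $|\Delta(A^2)|$ really can be $o(|A|^2)$.

We instead find an approximate number field structure in $A$, and then apply the Guth--Katz theorem only to very small sub-grids of it, where the logarithm is cheap. This improves the structure we started from, and the improvement continues until the parameters are bounded. We do not use \cite{O} or \cite{TYZ}.

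The passage from an $L^4$ estimate with a loss to a higher moment estimate without one is modelled on Bourgain's work on the squares \cite{B}. Pl\"unnecke's inequality and the Szemer\'edi--Trotter theorem were already applied to this problem in \cite{H,RN,P}. Freiman's theorem has been used to study algebraic dilates in \cite{KP,CL}, and boxes of algebraic integers are central to the constructions of \cite{BSSZ}.

\subsection{Notation}
The symbols $\ll$, $\gg$ and $O(\cdot)$ carry absolute constants. For a set $Y$, we write $kY$ for the $k$-fold sum set and $u\cdot Y$ for the dilate by $u$. Throughout, $A\subset\R$ is finite and
\[
N=|A|\ge2,\qquad D=A-A,\qquad S=\{u^2:u\in D\},
\]
so that $|\Delta(A^d)|=|dS|$. Let $\mu$ be the distribution of $(x-y)^2$, and $\mu_a$ that of $(a-y)^2$, where $x,y$ are independent and uniform in $A$.

Put $\T=\R/\Z$ and $e(t)=e^{2\pi it}$, and let $\|t\|_\T$ be the distance from $t$ to $\Z$. For a finitely supported function $f$ on a finitely generated group $G\subset\R$, and a homomorphism $\xi:G\to\T$, put $\widehat f(\xi)=\sum_t f(t)e(\xi(t))$. Integrals are taken with respect to the Haar probability measure on the dual group $\widehat G$. They do not change when $G$ is enlarged.

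A \emph{box} of rank $r$ is a set $H=\{\sum_{i\le r}n_iu_i:n_i\in\Z,\ |n_i|\le M_i\}$, given together with its real generators $u_i$ and its positive integer sides $M_i$. It is \emph{proper} if these sums are all distinct.

\section{Proofs of the main results}

We use the following known results. All sets are finite and non-empty. The items (T1)--(T3) can be found in \cite{TV}.

\begin{enumerate}[(T1)]
\item (Pl\"unnecke, Ruzsa.) If $|X+Y|\le R|X|$, then $|iY-jY|\le R^{i+j}|X|$, and $Y$ is covered by at most $R$ sets $y+X-X$ with $y\in Y$. Also $|X||Y-Z|\le|X+Y||X+Z|$.
\item (Balog--Szemer\'edi--Gowers.) If $R\geq 2$ and $w_1+w_2=w_3+w_4$ has at least $|W|^3/R$ solutions in $W$, then some $B\subset W$ has $|B|\ge R^{-O(1)}|W|$ and $|B-B|\le R^{O(1)}|W|$.
\item (Szemer\'edi--Trotter.) For $k\ge2$, there are $O(n^2/k^3+n/k)$ lines containing at least $k$ out of $n$ given points in the plane.
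\item (Guth--Katz \cite[Proposition 2.2]{GK}.) A set of $n$ points in the plane has $O(n^3\log 2n)$ quadruples with $\|p-q\|=\|p'-q'\|$. Hence $|2S|\gg N^2/\log N$, and for every $B\subset\R$ the sum $\Phi_B(\xi)=\sum_{x,y\in B}e(\xi((x-y)^2))$ satisfies $\int|\Phi_B|^4\ll|B|^6\log(2|B|)$.
\item (Sanders \cite[Theorem 1.1]{S}.) If $|A+A|\le R|A|$ with $R\geq 16$, then $2A-2A$ contains a proper box of rank $(\log R)^{O(1)}$ and size at least $\exp(-(\log R)^{O(1)})|A|$.
\item (\cite[Theorem 3.40]{TV}.) If a box $H$ of rank $r\ge2$ is not proper, then there is a proper box $\widetilde H$ of rank less than $r$ with $H\subset\widetilde H\subset aH$, where $a\le\exp(r^{O(1)})$.
\item (Sieve estimates \cite[Chapters 6 and 7]{IK}.) If the points $\theta_j\in\T$ are $\delta$-separated, $X\geq 1$ and $|g|\le1$, then $\sum_j|\sum_{|n|\le X}g(n)e(\theta_jn)|^2\ll(X+\delta^{-1})X$. If $z\geq 2$ and $x$ exceeds a large fixed power of $z$, then $\gg x/\log z$ integers up to $x$ have no prime factor less than or equal to $z$.
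\end{enumerate}

\subsection{Squeezing}
We start with a variant of the main lemma of \cite{RNZ} which sees the whole of $A$.

\begin{Lemma}\label{squeeze}
For every $k\in\mathbb N$ we have $|(2k+1)S-2kS|\ge N|kD|/(10k)$.
\end{Lemma}

\begin{proof}
Let $g=a'-a$ be the least gap in $A$, and let $b$ be the diameter of $A$. The identity
\[
2g(y-y')=(a-y)^2-(a'-y)^2-(a-y')^2+(a'-y')^2
\]
shows that $2kS-2kS$ contains $(2g)\cdot(kD)$, a set of diameter $4kgb$. For one of the two endpoints $a_0$ of $A$, at least $N/2$ elements $y\in A$ satisfy $|y-a_0|\ge b/2$. The corresponding squares $(y-a_0)^2$ are $gb$-separated, so at least $N/(10k)$ of them are $5kgb$-separated. The translates of $(2g)\cdot(kD)$ by these squares are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Put $x=|(2k+2)S|$, $y=|(2k+3)S|$ and $\Sigma=|(2k+1)S-2kS|$. By (T1),
\[
\Sigma|2S|\le xy\qquad\text{and}\qquad\Sigma\le(y/x)^{4k+1}x.
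\]
Eliminating $x$ gives $y\ge\Sigma^\theta|2S|^{1-\theta}$. Now apply Lemma \ref{squeeze} and (T4).
\end{proof}

We remark that Lemma \ref{squeeze} and (T1) also give $N|D|\ll|dS|^5/|(d-1)S|^4$ for every $d\geq 2$. Together with (T4) for $d=3$, and with \cite{O} for $d=4$, this yields the two shortcuts mentioned in the introduction.

The next lemma is a classical form of the same idea.

\begin{Lemma}\label{direct}
Let $Y,Y'\subset\R$ be symmetric about $0$, each with at least two elements. Then there are $g\in Y-Y$ and $b\in Y'$ with $|g\cdot Y'+(3b)\cdot Y|=|Y||Y'|$.
\end{Lemma}

\begin{proof}
Let $g$ be the least gap in $Y$, and let $b=\max Y'$. Then $g\cdot Y'$ has diameter $2gb$, while $(3b)\cdot Y$ is $3gb$-separated.
\end{proof}

For $L\ge16$, we say that $A$ is \emph{$L$-controlled} if
\[
|u_1\cdot A+\dots+u_j\cdot A|\le L^jN^2\qquad\text{for all }j\ge1\text{ and }u_1,\dots,u_j\in D .
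\]
This property persists when $L$ is increased, and it holds trivially when $L\ge N$. If we take $Y=Y'=D$ in Lemma \ref{direct}, the resulting set lies in a sum of ten such dilates of $A$. So an $L$-controlled set satisfies
\begin{equation}\label{doubling}
|D|\le L^5N .
\end{equation}
Our aim is to prove that a set with $|3S|\le KN^2$ is $K^{O(1)}$-controlled.

From now on $\ell=\log L$. We call a quantity \emph{tame} if it is at most $\exp(\ell^{O(1)})$. We write $x\lesssim y$ if $x/y$ is tame, and $x\sim y$ if also $y\lesssim x$. We say that $N$ is \emph{large} if $N\ge\exp(\ell^{C_0})$, where $C_0$ is a sufficiently large absolute constant.

\subsection{The structure of controlled sets}

\begin{Proposition}\label{structure}
Suppose that $A$ is $L$-controlled and $N$ is large. Then there are a number field $F\subset\R$ of degree $r\le\ell^{O(1)}$, a $\Q$-basis $\omega_1,\dots,\omega_r$ of $F$ consisting of algebraic integers with $h(\omega_i)\lesssim1$, a real number $v\ne0$, and a positive integer $X$ with $X^r\sim N$, such that the following hold with $w_i=v\omega_i$.
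\begin{enumerate}[(i)]
\item We have $A\subset\Lambda+\mathcal B$, where $\Lambda\subset A$, $|\Lambda|\lesssim1$ and $\mathcal B=\{\sum n_iw_i:n_i\in\Z,\ |n_i|\le X\}$.
\item For each $u\in D$ there is a tame positive integer $q$ such that $qu=\sum n_iw_i$, with integers $|n_i|\lesssim X$.
\end{enumerate}
\end{Proposition}

We first collect some facts about boxes. Let $H$ have generators $u_i$ and sides $M_i$ ($i\le r$), and let $H'$ have generators $u_j'$ and sides $M_j'$ ($j\le r'$). Then $kH$ is the box with sides $kM_i$. Let $H/k$ be the box with sides $\lfloor M_i/k\rfloor$, where zero sides are discarded. Let $H\otimes H'$ be the box with generators $u_iu_j'$ and sides $M_iM_j'$. It contains every product of an element of $H$ with an element of $H'$.

\begin{enumerate}[(B1)]
\item The box $kH$ is covered by $k^r$ translates of $H$. If $kH$ is proper, then $|kH|\ge(k/2)^r|H|$. If $H$ is proper, then $|H/k|\ge3^{-r}|H|\prod_i\min(k,M_i)^{-1}$.
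\item We have $(kH)\otimes(H'/k)\subset H\otimes H'$. If $J$ and $J'$ are boxes of rank at most $s$ with $J\subset aH$ and $J'\subset bH'$ as sets, then $J\otimes J'\subset2s^2ab(H\otimes H')$.
\item If $|H|,|H'|\ge2$, then $|H||H'|\le|5(H\otimes H')|\le5^{rr'}|H\otimes H'|$.
\end{enumerate}

Here (B1) and the first part of (B2) are immediate, and (B3) follows from Lemma \ref{direct}. For the rest of (B2), division with remainder shows that, if $|n|\le M_iM_j'$, then
\begin{equation}\label{division}
nu_iu_j'=(M_j'u_j')(n_1u_i)+u_i(n_2u_j')\quad\text{for some }|n_1|\le M_i,\ |n_2|\le M_j'.
\end{equation}
Applied to $J$ and $J'$, this writes each element of $J\otimes J'$ as a sum of $2s^2$ products, each of which lies in $(aH)\otimes(bH')=ab(H\otimes H')$.

\begin{proof}[Proof of Proposition \ref{structure}]
By \eqref{doubling}, (T1) and (T5), there is a proper box $H_0\subset2D$ of rank $r_0\le\ell^{O(1)}$ with $|H_0|\sim N$. For $u\in D$, \eqref{division} shows that the box $H_0\otimes H_0+u\cdot H_0$ lies in a sum of $O(r_0^2)$ dilates of $A$ by elements of $D$. Hence, by (B1),
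\begin{equation}\label{start}
|k(H_0\otimes H_0+u\cdot H_0)|\lesssim N^2\qquad\text{for all tame }k\text{ and all }u\in D .
\end{equation}

Fix a tame integer $E$ which exceeds $|H_0\otimes H_0|/N^2$, $N^2/|H_0|^2$, and each of the factors of the shape $\exp((2r_0)^{O(1)})$ that arise below from (B1)--(B3) and (T6). Put
\[
R=E^{4r_0+2},\quad T_0=E^3R,\quad T_1=ER(6T_0)^{r_0},\quad T_2=4T_0T_1^{r_0^2+2},
\]
and fix a tame integer $Z$ exceeding both $T_0(4T_1)^{r_0^2}$ and $(3r_0^2T_2)^{r_0}$.

For $0\le j\le2r_0$, let $\mathcal F_j$ be the family of pairs $(H,H')$ of proper boxes, each of rank at most $r_0$ and with total rank at most $2r_0-j$, such that
\begin{equation}\label{family}
|H\otimes H'|\le E^{j+1}N^2,\qquad|H||H'|\ge E^{-j-1}N^2,\qquad H,H'\subset(EZ)^jH_0 .
\end{equation}
We have $(H_0,H_0)\in\mathcal F_0$. Choose $(H,H')\in\mathcal F_j$ with $j$ maximal. We keep the above notation for its generators and sides, and assume that $r\ge r'$. By \eqref{family}, $|H|\sim|H'|\sim N$, so both ranks are positive. Also $|H\otimes H'|\le R|H||H'|$. Thus (B3) shows that any boxes $J,J'$ of rank at most $r_0$, with at least two elements each, satisfy
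\begin{equation}\label{nogain}
\frac{|J||J'|}{|H||H'|}\le ER\,\frac{|J\otimes J'|}{|H\otimes H'|}.
\end{equation}

\emph{Step 1: $r=r'$, and all sides are at least $Z$.}
Let $k\ge2$ be the least integer such that either $kH$ is not proper, or $H'$ has a side less than $k$. Since $(k-1)H$ is proper, $|kH|\ge(k/4)^r|H|$. Let $J=kH$ if this box is proper, and otherwise let $J$ be the box obtained from $kH$ by (T6). Let $J'=H'/k$. The total rank has dropped, while (B1) and (B2) give
\[
|J||J'|\ge12^{-r}|H||H'|,\qquad|J\otimes J'|\le E|H\otimes H'|,\qquad J\subset EkH.
\]
If $k\le Z$, then $(J,J')\in\mathcal F_{j+1}$, which is impossible. So $ZH$ is proper, and all sides of $H'$ are at least $Z$.

Applying \eqref{nogain} to $(ZH,H'/Z)$ gives $6^{-r}Z^{r-r'}\le ER$, and so $r=r'$. The roles of $H$ and $H'$ may now be interchanged.

\emph{Step 2: the sides of each box are comparable.}
Let $M$ and $M'$ be the shortest sides of $H$ and $H'$, and put $T=4T_1$. We first show that $(TM')H$ is proper. If not, let $k$ be minimal such that $kH$ is not proper. Then $Z<k\le TM'$. Let $\widetilde H$ be obtained from $kH$ by (T6), and put $J=\widetilde H/k$. Since $\widetilde H$ has rank less than $r$,
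\[
|J|\ge(3k)^{-(r-1)}(k/4)^r|H|\ge12^{-r}k|H| .
\]
For every $i$ we have $\lfloor TM_i'/k\rfloor\ge M_i'/k$, so $J\otimes H'\subset\widetilde H\otimes((TH')/k)$. By (B2) and (B1), the last set has size at most $ET^{r^2}|H\otimes H'|$. Now \eqref{nogain} gives $k\le E^3RT^{r^2}<Z$, a contradiction.

Next put $k=T_0M'$, so that $kH$ is proper. By (B1), $|kH||H'/k|\ge6^{-r}T_0|H||H'|$. This contradicts \eqref{nogain} unless $H'/k=\{0\}$. Therefore all sides of $H'$ lie in $[M',T_0M')$. By symmetry, all sides of $H$ lie in $[M,T_0M)$.

\emph{Step 3: the number field.}
The set $P=u_1'\cdot(M'H)$ is contained in $H\otimes H'$, and
\[
|P|\ge(M'/2)^r|H|\ge(6T_0)^{-r}|H||H'|.
\]
Hence $|H\otimes H'+P|\le T_1|P|$. Fix $i,l\le r$ and put $t=u_i'u_l$. For every integer $a\geq 0$ with $2^a\le MM'/T_1$, two of the translates $P+n2^at$ with $0\le n\le T_1$ must meet. This gives an integer $1\le q_a\le T_1$ and a vector $c_a\in\Z^r$ with
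\[
q_a2^at=u_1'\sum_mc_{a,m}u_m,\qquad|c_{a,m}|\le2M'M_m .
\]
The vectors $2q_{a+1}c_a$ and $q_ac_{a+1}$ represent the same element of the proper box $(4T_1M')H$, so they are equal. Thus $c_a/(q_a2^a)$ does not depend on $a$. Taking $a$ maximal shows that $|c_{0,m}|\le4T_0T_1^2$.

Let $q$ be the product of the numbers $q_0$ over all pairs $(i,l)$. Put $v=u_1'/q$ and $\omega_i=u_i'/v$, so that $w_i=u_i'$. Each $\omega_iu_l$ is an integer combination of $u_1,\dots,u_r$ with coefficients at most $T_2$ in modulus. So $\omega_i$ is an eigenvalue of an integer matrix with such entries, and is an algebraic integer with $h(\omega_i)\le rT_2$. Moreover the $\Q$-span of the $u_l$ is a non-zero vector space over $F=\Q(\omega_1,\dots,\omega_r)$, whence $[F:\Q]\le r$.

The function $h$ extends to a norm on $F\otimes_\Q\R$, and $h(\alpha)\geq 1$ for every non-zero algebraic integer $\alpha$. By comparing volumes,
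\begin{equation}\label{packing}
|V\cap\mathcal O_F(Y)|\le(2Y+1)^{\dim V}\qquad\text{for every $\Q$-subspace }V\subset F .
\end{equation}
The $(2Z+1)^r$ sums $\sum n_i\omega_i$ with $|n_i|\le Z$ are distinct, by Step 1, and they lie in $\mathcal O_F(r^2T_2Z)$. By \eqref{packing} and the choice of $Z$, they cannot lie in a subspace of dimension $r-1$. So the $\omega_i$ form a basis of $F$.

\emph{Step 4: covering $A$.}
Put $X=2T_0M'$. Then $X^r\sim|H'|\sim N$ and $2H'\subset\mathcal B$. By \eqref{family}, (B1) and (T1) we have $|A+H'|\lesssim|A+2D|\lesssim|H'|$. The covering statement in (T1) now gives (i).

For (ii), let $P'=w_1\cdot(M'H')$. This set lies in $H'\otimes H'$, and $|P'|\ge(M')^{2r}\gtrsim N^2$ because the $w_i$ are independent. By \eqref{family}, (B2) and \eqref{start}, there is a tame integer $T_3$ with $|P'+u\cdot H'|\le T_3|P'|$ for all $u\in D$. As $N$ is large, $M'\ge T_3$. The pigeonhole argument of Step 3, applied to multiples of $uw_1$, shows that for each $1\le n\le M'/T_3$ there is $1\le q'\le T_3$ with $q'nu\in(2M')H'$. The choice $n=1$ shows that the coordinates of $u$ in the basis $(w_i)$ have a tame common denominator. The choice $n=\lfloor M'/T_3\rfloor$ shows that these coordinates are $\lesssim X$ in modulus.
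\end{proof}

\subsection{Removing the logarithm}

Write $I=\Z\cap[-X,X]$. We need a standard bilinear estimate, in a form without logarithms.

\begin{Lemma}\label{bilinear}
Let $\phi,\psi:I^r\to\mathbb C$ be bounded by $1$, let $0<\eta\le1$, and suppose that
\[
\Big|\sum_{x,y\in I^r}\phi(x)\psi(y)\,e\Big(\sum_{i,j}\gamma_{ij}x_iy_j\Big)\Big|\ge\eta|I|^{2r}.
\]
Then for each $i,j$ there is a positive integer $q\ll\eta^{-2}$ with $\|q\gamma_{ij}\|_\T\ll\eta^{-4}X^{-2}$.
\end{Lemma}

\begin{proof}
By fixing all variables other than $x_i$ and $y_j$, we may assume that $r=1$. We may also assume that $X$ exceeds a large multiple of $\eta^{-2}$, since otherwise $q=1$ works. Let $c_0>0$ be a small constant. By Dirichlet's theorem, there are coprime integers $a$ and $1\le q\le c_0\eta^2X^2$ with $|q\gamma-a|\le(c_0\eta^2X^2)^{-1}$.

As $x$ runs over $\lceil q/2\rceil$ consecutive integers, the points $\gamma x$ are $1/(2q)$-separated in $\T$. So Cauchy--Schwarz and (T7) bound the square of the sum by $O(X^2(X/q+1)(X+q))$. Hence $\eta^2\ll1/q+1/X+q/X^2$, which forces $q\ll\eta^{-2}$.
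\end{proof}

The next proposition is the key step. It replaces the factor $\log N$ in (T4) by a power of $\log L$, on the set where $\widehat\mu$ is large.

\begin{Proposition}\label{key}
If $A$ is $L$-controlled and $\Xi=\{\xi:|\widehat\mu(\xi)|\ge1/L\}$, then
\[
\int_\Xi|\widehat\mu|^4\le\ell^{O(1)}N^{-2}.
\]
\end{Proposition}

\begin{proof}
If $N$ is not large, this follows from (T4). Otherwise we apply Proposition \ref{structure}. Let $\Gamma_0$ be the group generated by the $w_i$, let $\Gamma$ be the group generated by $\Gamma_0$ and $D$, and let $G$ be generated by all products of two elements of $\Gamma$. The rank of $G$ is at least $r$, because the products $w_1w_j$ are independent. Write $n\cdot w=\sum n_iw_i$ and $\beta_{ij}=\xi(w_iw_j)$. Partition $A$ into sets $A_\lambda\subset\lambda+\mathcal B$, for $\lambda\in\Lambda$, and let $f_\lambda$ be the indicator function of $\{n\in I^r:\lambda+n\cdot w\in A_\lambda\}$.

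Let $\xi\in\Xi$. Some pair $A_\lambda\times A_{\lambda'}$ contributes at least $1/(L|\Lambda|^2)$ in modulus to $\widehat\mu(\xi)$. This contribution is $N^{-2}$ times a sum as in Lemma \ref{bilinear}, with $\gamma_{ij}=-2\beta_{ij}$. So there is a tame $Q\geq 2$, independent of $\xi$, such that
\begin{equation}\label{major}
\beta_{ij}=\frac{a_{ij}}{q_{ij}}+\varepsilon_{ij},\qquad1\le q_{ij}\le Q,\qquad|\varepsilon_{ij}|\le\frac Q{X^2}.
\end{equation}
By Proposition \ref{structure}(ii), we may also assume that every prime factor of the index $[\Gamma:\Gamma_0]$ is at most $Q$.

It follows that, for all $\lambda,\lambda'\in\Lambda$, there is a complex measure $\psi=\psi_{\xi,\lambda,\lambda'}$ on $\T^r$, of tame total variation, such that
\begin{equation}\label{wiener}
e\big(\xi((\lambda-\lambda'+n\cdot w)^2)\big)=\int e(\theta\cdot n)\,d\psi(\theta)\qquad(|n_1|,\dots,|n_r|\le2X).
\end{equation}
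Indeed, such representations can be multiplied together, and constant or linear phases cost nothing. A factor $e(a_{ij}n_in_j/q_{ij})$ is periodic in two variables and costs at most $Q^2$. A factor $e(\varepsilon_{ij}n_in_j)$ costs $Q^{O(1)}$, by Fourier inversion applied to $\chi(s,t)e(\varepsilon_{ij}X^2st)$, where $\chi$ is a fixed smooth cutoff equal to $1$ on $[-2,2]^2$.

Let $z\ge2Q^2$ be a tame parameter, to be chosen shortly, and put $m_0=X/z$. Let $m$ be chosen uniformly from the integers in $[m_0/z,m_0]$ which have no prime factor less than or equal to $z$. Since $N$ is large, (T7) shows that there are $\gg m_0/\log z$ such integers, once $z$ exceeds an absolute constant. For each of them, $\Gamma/m\Gamma\cong\Gamma_0/m\Gamma_0\cong(\Z/m\Z)^r$. Define
\[
\Psi_m(\xi)=\frac{m^r}{N^2}\sum_{\substack{x,y\in A\\x-y\in m\Gamma}}e\big(\xi((x-y)^2)\big).
\]

\begin{Claim}
We can choose a tame $z$ such that $\E_m|\Psi_m(\xi)-\widehat\mu(\xi)|\le1/(2L)$ for all $\xi\in\Xi$.
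\end{Claim}

\begin{proof}
Detect the condition $x-y\in m\Gamma$ using the characters of $(\Z/m\Z)^r$. The trivial character contributes $\widehat\mu(\xi)$, so \eqref{wiener} gives
\[
|\Psi_m(\xi)-\widehat\mu(\xi)|\le\frac1{N^2}\sum_{\lambda,\lambda'}\int\sum_{b\ne0}\big|\widehat{f_\lambda}(\theta+b/m)\big|\big|\widehat{f_{\lambda'}}(\theta+b/m)\big|\,d|\psi|(\theta).
\]
Here $b\in(\Z/m\Z)^r$, and the Fourier transforms are taken on $\Z^r$. The total variation of $\psi$ is bounded independently of $z$, and $X^r\sim N$. So it suffices to prove that every $f:I^r\to\mathbb C$ with $|f|\leq 1$ satisfies
\begin{equation}\label{ls}
\E_m\sum_{b\ne0}|\widehat f(b/m)|^2\ll r\,12^rX^{2r}\,\frac{\log z}z .
\end{equation}

Suppose first that $r=1$. In lowest terms, $b/m$ has a denominator $q$ with $z<q\le m_0$, and each such $q$ divides at most $m_0/q$ of the integers $m$. Applying (T7) to dyadic ranges of $q$, we obtain
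\[
\sum_m\sum_{b\ne0}|\widehat f(b/m)|^2\le\sum_{z<q\le m_0}\frac{m_0}q\sum_{(a,q)=1}|\widehat f(a/q)|^2\ll m_0\Big(\frac Xz+m_0\Big)X\ll\frac{m_0X^2}z .
\]
This proves \eqref{ls} for $r=1$.

In general, it is enough to treat the terms with $b_1\ne0$ and to multiply by $r$. For $x'\in I^{r-1}$, let $g_{x'}=f(\cdot,x')$. A residue class modulo $m$ contains at most $4X/m$ elements of $I$. So Parseval's identity and Cauchy--Schwarz give
\[
\sum_{b_2,\dots,b_r}|\widehat f(b/m)|^2\le(4X)^{r-1}\sum_{x'\in I^{r-1}}|\widehat{g_{x'}}(b_1/m)|^2,
\]
and \eqref{ls} follows from the case $r=1$.
\end{proof}

Now split $A$ into its classes $B$ modulo $m\Gamma$. Each class has size at most $|\Lambda|(4X/m)^r$, which is tame, so $\log(2|B|)\le\ell^{O(1)}$. We have $\Psi_m=m^rN^{-2}\sum_B\Phi_B$. Also $\sum_B|B|=N$ and $\sum_B|B|^2=N^2m^{-r}\Psi_m(0)$. Hence (T4) and Cauchy--Schwarz give
\begin{equation}\label{small}
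\|\Psi_m\|_4\le\ell^{O(1)}\frac{m^r}{N^2}\sum_B|B|^{3/2}\le\ell^{O(1)}m^{r/2}N^{-1/2}\Psi_m(0)^{1/2}.
\end{equation}

Every square which occurs in $\Psi_m$ lies in $m^2G$. So $\Psi_m$ is invariant under the group $\{\zeta\in\widehat G:m^2\zeta=0\}$, which has at least $m^{2r}$ elements. The translates of $\Xi$ by this group are disjoint. To see this, suppose that $\xi,\xi'\in\Xi$ and $m^2(\xi-\xi')=0$. By \eqref{major},
\[
(\xi-\xi')(w_iw_j)=\frac aq+\varepsilon,\qquad q\le Q^2,\quad(q,m)=1,\quad|\varepsilon|\le\frac{2Q}{X^2}<\frac1{qm^2}.
\]
The left-hand side lies in $m^{-2}\Z/\Z$, which forces first $\varepsilon=0$ and then $a/q\in\Z$. So $\xi-\xi'$ vanishes at every $w_iw_j$, and is therefore annihilated by $[\Gamma:\Gamma_0]^2$. This number is coprime to $m$, so $\xi=\xi'$.

Consequently $\int_\Xi|\Psi_m|^4\le m^{-2r}\|\Psi_m\|_4^4$. The Claim gives $|\widehat\mu|\le2\E_m|\Psi_m|$ on $\Xi$, and also $\E_m\Psi_m(0)\le2$, since $0\in\Xi$. Minkowski's inequality and \eqref{small} now yield
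\[
\|\widehat\mu\|_{L^4(\Xi)}\le2\E_m\|\Psi_m\|_{L^4(\Xi)}\le\ell^{O(1)}N^{-1/2}. \qedhere
\]
\end{proof}

To reach every element of $A$, rather than just most of them, we also need a crude estimate for the measures $\mu_a$.

\begin{Lemma}\label{pinned}
Let $A$ be $L$-controlled, let $a\in A$, and let $\sigma\le L\mu_a$ be a probability measure. Then the set $\{\xi:|\widehat\sigma(\xi)|\ge1/L\}$ has measure $\lesssim N^{-2}$.
\end{Lemma}

\begin{proof}
This is trivial unless $N$ is large, in which case we keep the notation of the previous proof. Let $\tau_\lambda$ be the distribution of $(a-\lambda-b-b')^2$, where $b,b'$ are independent and uniform in $\mathcal B$. Each element of $\mathcal B$ is equal to $b+b'$ with probability $\gtrsim1/N$. So $\sigma\lesssim\sum_\lambda\tau_\lambda$ pointwise. An even moment of a Fourier transform is monotone on non-negative functions, and hence $\|\widehat\sigma\|_{8r}\lesssim\max_\lambda\|\widehat{\tau_\lambda}\|_{8r}$.

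Lemma \ref{bilinear} applies to $\widehat{\tau_\lambda}(\xi)$ with $\gamma_{ij}=2\beta_{ij}$. Under Haar measure, $\beta_{11},\dots,\beta_{1r}$ are independent and uniform in $\T$. Therefore the set where $|\widehat{\tau_\lambda}|\ge\eta$ has measure at most $O(\eta^{-6}X^{-2})^r$. Summing over dyadic $\eta$ gives $\int|\widehat{\tau_\lambda}|^{8r}\lesssim X^{-2r}$. Thus $\int|\widehat\sigma|^{8r}\lesssim N^{-2}$, and the lemma follows from Markov's inequality.
\end{proof}

\begin{Corollary}\label{moments}
Let $A$ be $L$-controlled. Then $\int|\widehat\mu|^5\le\ell^{O(1)}N^{-2}$. Moreover, if $a\in A$, $0<\beta\le1$, and $\sigma\le\beta^{-1}\mu_a$ is a probability measure, then
\[
\|\mu*\mu*\sigma\|_2^2\le\big(\ell+\log(1/\beta)\big)^{O(1)}N^{-2}.
\]
\end{Corollary}

\begin{proof}
Apply Proposition \ref{key} with $2^{j+1}L$ in place of $L$. It shows that the set where $2^{-j-1}<|\widehat\mu|\le2^{-j}$ contributes at most $2^{-j}(\ell+j)^{O(1)}N^{-2}$ to the fifth moment. Summing over $j\ge0$ gives the first bound.

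For the second, let $\Omega_j$ be the set where $2^{-j-1}<|\widehat\sigma|\le2^{-j}$. By Lemma \ref{pinned} with $2^{j+1}L/\beta$ in place of $L$, this set has measure at most $Q_jN^{-2}$, where $Q_j\ge L$ and $\log Q_j\le(\ell+j+\log(1/\beta))^{O(1)}$. Proposition \ref{key}, with $Q_j$ in place of $L$, then gives
\[
\int_{\Omega_j}|\widehat\mu|^4|\widehat\sigma|^2\le4^{-j}\big((\log Q_j)^{O(1)}+Q_j^{-3}\big)N^{-2}.
\]
Sum over $j\ge0$ and apply Parseval's identity.
\end{proof}

\subsection{Self-improvement}

We can now show that the parameter $L$ improves itself.

\begin{Proposition}\label{improve}
Suppose that $|3S|\le KN^2$ with $K\ge2$, and that $A$ is $L$-controlled. Then $A$ is $(K\log L)^{O(1)}$-controlled.
\end{Proposition}

\begin{proof}
We may assume that $N\ge4$. Put $R=K\ell$, and write $x\lessapprox y$ for $x\le R^{O(1)}y$.

\emph{Step 1: a set with small doubling.}
The measure $\nu=\mu*\mu*\mu$ is supported on $3S$. By Cauchy--Schwarz and Corollary \ref{moments},
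\[
\frac1{KN^2}\le\|\nu\|_2^2=\int|\widehat\mu|^6\le\int|\widehat\mu|^5\lessapprox N^{-2}.
\]
H\"older's inequality gives $\int|\widehat\mu|^6\le(\int|\widehat\mu|^5)^{6/7}(\int|\widehat\mu|^{12})^{1/7}$, and so $\|\widehat\nu\|_4^4\gtrapprox N^{-2}$.

Let $W=\{t:T^{-1}\le N^2\nu(t)\le T\}$, and let $\nu'$ be the restriction of $\nu$ to the complement of $W$. Then
\[
\|\nu'\|_1\le\frac{K+N^2\|\nu\|_2^2}T\qquad\text{and}\qquad\|\widehat{\nu'}\|_4^4\le\|\nu'\|_1^2\|\nu\|_2^2 .
\]
So we can choose $T\lessapprox1$ such that $\|\widehat{\nu'}\|_4\le\frac12\|\widehat\nu\|_4$. It follows that $w_1+w_2=w_3+w_4$ has $\gtrapprox N^6$ solutions in $W$, while $|W|\le KN^2$. By (T2), there is $B\subset W$ with $|B|\gtrapprox N^2$ and $|B-B|\lessapprox N^2$. Since $\nu(B)\gtrapprox1$, we may replace $B$ by a translate so that $\mu(B)\gtrapprox1$. Put $U=B-B$. By (T1),
\begin{equation}\label{U}
|U|\gtrapprox N^2\qquad\text{and}\qquad|jU|\le R^{O(j)}N^2\quad(j\ge1).
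\end{equation}

\emph{Step 2: a few translates of $2U$ carry most of every $\mu_a$.}
Let $\mu'$ be $\mu$ conditioned on $B$. Fix $b_0\in B$, and let $W'$ be the translate of $3S$ by $-b_0-b_0$.

Let $a\in A$. Choose a maximal family of points $s_i$ in the support of $\mu_a$ such that the sets $s_i+B$ are disjoint. Then this support can be partitioned into sets $S_i$ with $s_i\in S_i\subset s_i+U$. Let $\beta_i=\mu_a(S_i)$, and let $\sigma_i$ be $\mu_a$ conditioned on $S_i$. The probability measure $\mu'*\mu'*\sigma_i$ is supported on $3S\cap(S_i+2B)$, and it is at most $\mu(B)^{-2}\mu*\mu*\sigma_i$. By Cauchy--Schwarz and Corollary \ref{moments},
\begin{equation}\label{cell}
|W'\cap(s_i+3U)|\gtrapprox\frac{N^2}{\rho(\beta_i)},\qquad\text{where }\rho(\beta)=(1+\log(1/\beta))^{C_1}
\end{equation}
and $C_1$ is an absolute constant.

The sets $s_i+B$ are disjoint, so no point lies in more than $|3U+B|/|B|\lessapprox1$ of the sets $s_i+3U$. Summing \eqref{cell} therefore gives $\sum_i1/\rho(\beta_i)\lessapprox1$. Since $\beta\rho(\beta)\ll\beta^{1/2}$, there is $\beta_0\gtrapprox1$, independent of $a$, such that the sets $S_i$ with $\beta_i<\beta_0$ have total mass at most $1/4$. By \eqref{cell}, the remaining sets $S_i$ are contained in
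\[
S^*=\{s\in S:|W'\cap(s+4U)|\ge N^2/T'\},
\]
for some $T'\lessapprox1$ which is independent of $a$. Thus $\mu_a(S^*)\ge3/4$ for every $a\in A$.

Each element of $S^*+U$ has at least $N^2/T'$ representations as the sum of an element of $W'$ and an element of $5U$. Hence $|S^*+U|\lessapprox N^2$. By (T1), $S^*$ is covered by $R^{O(1)}$ translates of $2U$.

\emph{Step 3: returning to $A$.}
For each $u\in D$, fix a representation $u=a-a'$, and let
\[
A_u=\{y\in A:(a-y)^2\in S^*\text{ and }(a'-y)^2\in S^*\}.
\]
Then $|A_u|\ge N/2$, and for every $y\in A_u$,
\begin{equation}\label{line}
2uy+a'^2-a^2=(a'-y)^2-(a-y)^2\in S^*-S^* .
\end{equation}
Consider the $|D||U|$ distinct lines $y\mapsto2uy+a'^2-a^2+b$, with $u\in D$ and $b\in U$. Each of them contains at least $N/2$ points of $A\times(S^*-S^*+U)$, and this set has size $\lessapprox N^3$. By (T3), $|D||U|\lessapprox N^3$, and so $|D|\lessapprox N$.

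Since $|A-A_u|\lessapprox|A_u|$, (T1) shows that $A$ is covered by $R^{O(1)}$ translates of $A_u-A_u$. By \eqref{line}, the dilate $(2u)\cdot A$ is then covered by $R^{O(1)}$ translates of $2S^*-2S^*$, and hence by $R^{O(1)}$ translates of $8U$. Finally, \eqref{U} gives
\[
|u_1\cdot A+\dots+u_j\cdot A|\le R^{O(j)}|8jU|\le R^{O(j)}N^2
\]
for all $u_1,\dots,u_j\in D$.
\end{proof}

The two main theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=\max(2,|3S|/N^2)$, and let $L\ge16$ be the least number for which $A$ is $L$-controlled. Proposition \ref{improve} gives $L\le(K\log L)^{O(1)}$, and therefore
\begin{equation}\label{final}
L\le K^{O(1)} .
\end{equation}
By \eqref{doubling}, $|D|\le K^{1/c}N$ for an absolute constant $c>0$. If $|3S|\ge2N^2$, this is the required inequality. Otherwise $L=O(1)$ and $|D|\ll N$. In that case Corollary \ref{moments} gives $|3S|^{-1}\le\int|\widehat\mu|^6\ll N^{-2}$, and the inequality holds again. The implication \eqref{imp} follows because $3S\subset dS$ for $d\geq 3$.
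\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By \eqref{final}, $A$ is $L$-controlled with $L$ depending only on $K$. So Proposition \ref{structure} applies once $N$ is sufficiently large in terms of $K$, and all tame quantities are bounded in terms of $K$. In particular the degree of $F$ is bounded. So is its discriminant, which divides the discriminant of the basis $\omega_1,\dots,\omega_r$.

Let $Q$ be an integer bound for the numbers $q$ in Proposition \ref{structure}(ii). For each $u\in D$, the number $Q!\,u/v$ is an algebraic integer in $F$, and all its conjugates have modulus at most $CN^{1/r}$, where $C$ depends only on $K$. This gives \eqref{box}, with any $a\in A$ and with $v/Q!$ in place of $v$.

Conversely, \eqref{box} implies that $dS\subset v^2\cdot\mathcal O_F(4dC^2N^{2/r})$. By \eqref{packing}, this set has at most $(9dC^2)^rN^2$ elements.
\end{proof}

\begin{thebibliography}{99}

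\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{B} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. 67 (1989), 291--311.

\bibitem{CL} D. Conlon and J. Lim, \emph{Sums of algebraic dilates}, arXiv:2508.18586.

\bibitem{E} P. Erd\H{o}s, \emph{On some metric and combinatorial geometric problems}, Discrete Math. 60 (1986), 147--153.

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015), 155--190.

\bibitem{H} B. Hanson, \emph{The additive structure of Cartesian products spanning few distinct distances}, arXiv:1607.03442.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{KP} D. Krachun and F. Petrov, \emph{On the size of $A+\lambda A$ for algebraic $\lambda$}, Mosc. J. Comb. Number Theory 12 (2023), 117--126.

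\bibitem{O} OpenAI, \emph{The higher-dimensional Erd\H{o}s distinct-distances conjecture}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem{P} C. Pohoata, \emph{On Cartesian products which determine few distinct distances}, Electron. J. Combin. 26 (2019), Paper 1.7.

\bibitem{RN} O. Roche-Newton, \emph{On sets with few distinct distances}, arXiv:1608.02775.

\bibitem{RNZ} O. Roche-Newton and D. Zhelezov, \emph{Convexity, elementary methods, and distances}, Discrete Comput. Geom. 73, 437--446; arXiv:2311.14781.

\bibitem{RSSS} I. Ruzsa, G. Shakan, J. Solymosi and E. Szemer\'edi, \emph{On distinct consecutive differences}, in Combinatorial and Additive Number Theory IV, Springer, 2021.

\bibitem{S} T. Sanders, \emph{On the Bogolyubov--Ruzsa lemma}, Anal. PDE 5 (2012), 627--655.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

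\bibitem{TYZ} J. Tidor, H.-H. H. Yu and D. Zakharov, \emph{The Erd\H{o}s distinct distances problem in $\R^3$}, arXiv:2608.14454.

\end{thebibliography}

\end{document}
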